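\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={5.9in,8.4in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rA}{\check{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
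\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Matching conditions for guided proposals]{Necessary and sufficient matching conditions for guided proposals of hypo-elliptic conditional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a multidimensional diffusion, conditioned on $LX_T=v$ for a given matrix $L$. Bierkens, van der Meulen and Schauer gave sufficient conditions for the conditioned law to have an explicit density with respect to the law of a guided proposal. For smooth coefficients satisfying H\"ormander's condition we give conditions that are necessary and sufficient. Their formula holds if and only if its integrand is $o(1/(T-t))$ in parabolic neighbourhoods of the reachable endpoints. Absolute continuity is a strictly weaker property. It is decided by a number computed from finitely many derivatives of the coefficients at the endpoint, and this number gives the whole Lebesgue decomposition. A condition on Lie brackets identifies the endpoints for which some guiding term with a pole of finite order succeeds. No global bounds on the coefficients or the transition densities are assumed. As applications we justify the guided proposal for the FitzHugh--Nagumo model, and show that a conjectured matching condition is correct for non-degenerate observations and false in general.
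\end{abstract}

\maketitle

\section{Introduction}

Consider the diffusion in $\RR^d$ defined by
\begin{equation}\label{eq:sde}
\dd X_t=b(t,X_t)\dd t+\si(t,X_t)\dd W_t,\qquad X_0=x_0,
\end{equation}
where $W$ is a Wiener process in $\RR^{d'}$ and $a=\si\si'$ may be singular. Fix $T>0$, an $m\times d$ matrix $L$ of rank $m$, and $v\in\RR^m$. Write $\tau=T-t$, and let $\rho(t,x)$ be the density of $LX_T$ at $v$ given $X_t=x$. Conditioning on $LX_T=v$ adds the term $a\nabla_x\log\rho$ to the drift. We call the resulting process the bridge and denote its law by $\PP^\star$.

As $\rho$ is rarely known, one simulates instead a \emph{guided proposal}
\begin{equation}\label{eq:prop}
\dd X^\circ_t=(b+a\tilde r)(t,X^\circ_t)\dd t+\si(t,X^\circ_t)\dd W_t,\qquad X^\circ_0=x_0,
\end{equation}
with a tractable $\tilde r$ and law $\PP^\circ$. Its paths can be reweighted into bridge paths precisely when $\PP^\star\ll\PP^\circ$. Before time $T$ this follows from Girsanov's theorem. At time $T$ the singularity of $\tilde r$ has to match that of $\nabla_x\log\rho$. We determine exactly what must match.

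\subsection{Literature review}
Delyon and Hu \cite{DH} used the drift of a Brownian bridge as guiding term, and Marchand \cite{Mar} extended this to partial observations of elliptic diffusions. Schauer, van der Meulen and van Zanten \cite{SMZ} derived $\tilde r$ from a linear diffusion, for uniformly elliptic $X$ and $L=I$. There the diffusion matrices of the two processes have to agree at $(T,v)$. Bierkens, van der Meulen and Schauer \cite{BMS} treated hypo-elliptic diffusions and general $L$. Corstanje, van der Meulen and Schauer \cite[Section 5]{CMS} weakened their hypotheses so as to admit more state-dependent diffusion coefficients. For additive noise and bounded nonlinearities there are versions for stochastic partial differential equations \cite{PMV} and for conditioning on a ray \cite{vdM}. The hypo-elliptic theorems in these papers give sufficient conditions.

\subsection{Review of \cite{BMS}}\label{sec:review}
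Take an auxiliary diffusion with drift $\tilde b(t,x)=\tilde B(t)x+\tilde\beta(t)$ and diffusion matrix $\tilde a(t)=\tilde\si(t)\tilde\si(t)'$. Let $L(t)$ solve $\dot L(t)=-L(t)\tilde B(t)$ with $L(T)=L$, and put
\[
Z(t,x)=v-\int_t^TL(s)\tilde\beta(s)\dd s-L(t)x,\qquad M^\dagger(t)=\int_t^TL(s)\tilde a(s)L(s)'\dd s,
\]
and $M=(M^\dagger)^{-1}$. Write $\phi(\cdot\,;\Sigma)$ for the $N(0,\Sigma)$ density. The analogue of $\rho$ for the auxiliary process is $\tilde\rho=\phi(Z;M^\dagger)$, and one takes
\begin{equation}\label{eq:linear}
\tilde r=\nabla_x\log\tilde\rho=L(t)'MZ .
\end{equation}
Define $\bar\rho=\tilde\rho(0,x_0)/\rho(0,x_0)$ and
\[
\cG=(b-\tilde b)'\tilde r-\tfrac12\tr\big([a-\tilde a][L(t)'ML(t)-\tilde r\tilde r']\big),\qquad
\Psi_t=\exp\int_0^t\cG(s,X_s)\dd s .
\]
The main result of \cite{BMS}, Theorem 2.14, is the formula
\begin{equation}\label{eq:formula}
\frac{\dd\PP^\star}{\dd\PP^\circ}=\bar\rho\,\Psi_T .
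\end{equation}
It rests on two hypotheses. Assumption 2.7 there asks for a scaling matrix $\Delta(t)$ for which four inequalities hold uniformly in $x$. Assumption 2.13 asks that the transition densities of the two processes satisfy $p\le C\tilde p$, which fails already for two Brownian motions with different constant drifts.

Three questions are left open in \cite{BMS}. Section 3 asks for conditions involving only $b,\si,\tilde b,\tilde\si$. The FitzHugh--Nagumo model of Example 4.2 is not covered by the theorem. In Example 4.5 it is conjectured that the right restriction on $\tilde a$ is that $LaL'=L\tilde aL'$ at the endpoint. We answer all three for smooth coefficients.

\subsection{Approach}
We study the bridge backwards from its endpoint, where it is a weighted version of an ordinary diffusion. This representation is used by Bayer and Schoenmakers \cite{BS}. After rescaling, the coordinates transversal to $\{Lx=v\}$ converge to a diffusion with polynomial coefficients, the \emph{tangent process}. This is the nilpotent approximation of \cite{RS,Bel}, taken along a submanifold as in \cite{LM}; see \cite{Hab} for its use with diffusion loops.

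We show that a guided proposal is valid exactly when its guiding term reproduces the logarithmic gradient of the tangent density. That density is in general unknown. The mean square error of the guiding term can nevertheless be computed, by combining the integration by parts of score matching \cite{Hyv} with a form of de Bruijn's identity \cite{Stam}. We also show that the error can vanish only if the tangent process is Gaussian. That argument uses a forward and a backward martingale, in the manner of Lyons and Zheng \cite{LZ}.

\subsection{A toy problem}\label{sec:toy}
Absolute continuity and formula \eqref{eq:formula} are different properties. Let $\dd X_{t,1}=X_{t,2}\dd t$, $\dd X_{t,2}=\dd W_t$, $L=I$ and $v=0$. Choose
\[
\tilde b=0,\qquad \tilde\si(t)=\begin{bmatrix}\tau/\sqrt3&0\\-1/\sqrt3&1/\sqrt6\end{bmatrix},\qquad\text{so that}\qquad
M=\begin{bmatrix}18/\tau^3&6/\tau^2\\6/\tau^2&4/\tau\end{bmatrix}.
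\]
Then
\[
\rho=\frac{\sqrt3}{\pi\tau^2}\exp\Big(-\frac{6x_1^2}{\tau^3}-\frac{6x_1x_2}{\tau^2}-\frac{2x_2^2}{\tau}\Big),\qquad
\frac{\tilde\rho}{\rho}=\sqrt3\exp\Big(-\frac{3x_1^2}{\tau^3}\Big).
\]
The ratio does not depend on $x_2$, so $\PP^\circ=\PP^\star$. But $\bar\rho\Psi_t=(\tilde\rho/\rho)(t,X_t)$ has a non-degenerate limit law, and by Theorem \ref{thm:formula} below \eqref{eq:formula} fails. We therefore need one criterion for each property.

\subsection{Outline}
Section \ref{sec:main} states the results and Section \ref{sec:ex} applies them. Sections \ref{sec:end} and \ref{sec:tangent} analyse the bridge near its endpoint and the tangent process. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:disc} discusses their scope. Two technical lemmas are proved in the appendices.

\subsection{Frequently used notation}
\subsubsection*{The conditioning set}
Let $F=\{y\in\RR^d:Ly=v\}$. Lebesgue measure $\dd y$ on $F$ is normalised so that $\dd x=\dd y\dd v$; it is a point mass if $m=d$. With $p$ the transition density of $X$ and $K\subset F$ a Borel set, put
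\[
\rho_K(t,x)=\int_Kp(t,x;T,y)\dd y,\qquad \rho=\rho_F,\qquad \rho_0=\rho(0,x_0),\qquad q(t,x)=p(0,x_0;t,x).
\]
The \emph{reachable endpoints} form the relatively open set $F^+=\{y\in F:q(T,y)>0\}$.

\subsubsection*{Vector fields}
Let $V_j=\sum_i\si_{ij}\partial_{x_i}$ for $1\le j\le d'$. The index $j$ always has this range. Define the vector field $V_0$ and the operators $\cA$ and $\rA$ by
\[
\cA=\partial_t+b'\nabla_x+\tfrac12\tr(a\nabla_x^2)=V_0+\tfrac12\sum_jV_j^2,\qquad \rA=-V_0+\tfrac12\sum_jV_j^2 .
\]
A \emph{bracket} is one of $V_0,\dots,V_{d'}$ or an iterated commutator of these. Its \emph{weight} $|U|$ counts each factor $V_0$ twice and each other factor once. Brackets other than $V_0$ itself have no $\partial_t$ component and are called \emph{spatial}. For $y\in F$ let
\begin{gather*}
\cD_n(y)=\operatorname{span}\{LU(T,y):U\text{ spatial},\ |U|\le n\}\subset\RR^m,\\
Q(y)=\sum_{n\ge1}n\big(\dim\cD_n(y)-\dim\cD_{n-1}(y)\big).
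\end{gather*}

\subsubsection*{Functions and processes}
A function $f$ on $\{t<T\}$ has a \emph{finite pole} if $\tau^Nf$ is $C^\infty$ up to $t=T$ for some integer $N$. We write $\cE(h)_t=\exp(\int_0^th'\dd W-\frac12\int_0^t|h|^2\dd s)$.

\section{Main results}\label{sec:main}

The following is assumed throughout.

\begin{ass}\label{ass:main}\leavevmode
\begin{enumerate}
\item[(a)] $b$ and $\si$ are $C^\infty$ on $[0,\infty)\times\RR^d$, and solutions of the equation in \eqref{eq:sde} do not explode.
\item[(b)] For every $y\in F$ the spatial brackets span $\RR^d$ at $(T,y)$.
\item[(c)] There are transition densities $p(s,x;t,y)$ that are jointly continuous for $s<t$ and satisfy the Chapman--Kolmogorov equations. Moreover $0<\rho_0<\infty$.
\end{enumerate}
\end{ass}

Part (b) is H\"ormander's condition. When it holds at all points, the first sentence of (c) is a classical consequence. The condition on $\rho_0$ says that the bridge is defined, and it holds for almost every observed value $v$.

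\subsection{Guided proposals}
\begin{defn}
A \emph{guide} is a map $\tilde r\colon[0,T)\times\RR^d\to\RR^d$ with a finite pole for which \eqref{eq:prop} does not explode before $T$. It is \emph{linear} if it is given by \eqref{eq:linear}, where $\tilde B,\tilde\beta,\tilde\si$ are smooth on $[0,T]$ and $\det M^\dagger\ge c\tau^N$ for some $c,N>0$. We write $u=\si'\tilde r$.
\end{defn}

The bound on $\det M^\dagger$ is automatic if $M^\dagger$ is invertible for $t<T$ and the auxiliary coefficients are analytic. With smooth elliptic coefficients, the guiding terms of \cite{DH} and \cite{Mar} also have finite poles.

We work on $C([0,T),\RR^{d'})$ with coordinate process $W$, filtration $(\cF_t)$ and Wiener measure $\PP$, and let $X$ be the strong solution of \eqref{eq:sde}. The two laws are defined by
\[
\dd\PP^\circ=D_t\dd\PP,\quad D_t=\cE\big(u(\cdot,X)\big)_t,\qquad \dd\PP^\star=\frac{\rho(t,X_t)}{\rho_0}\dd\PP\qquad\text{on }\cF_t,\ t<T.
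\]
Both densities are functionals of the path of $X$, so all results hold equally for the laws of $X$. Under $\PP^\star$ the limit $X_T$ exists and has density $q(T,\cdot)/\rho_0$ on $F$ (Lemma \ref{lem:rev}).

\subsection{The likelihood ratio}
So that \eqref{eq:formula} has a meaning without further hypotheses, we set $\Psi_T=\liminf_{t\uparrow T}\Psi_t$ if $X$ is bounded on $[0,T)$, and $\Psi_T=0$ otherwise.

\begin{thm}\label{thm:formula}
For every linear guide, $\bar\rho\,\Psi_T\dd\PP^\circ\le\dd\PP^\star$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\PP^\star\ll\PP^\circ$ and \eqref{eq:formula} holds.
\item[(ii)] $\tilde\rho(0,x_0)\,\EE^\circ\Psi_T=\rho(0,x_0)$.
\item[(iii)] For all $y\in F^+$ and $R<\infty$,
\[
(T-t)\,\cG(t,x)\to0\qquad\text{as }(t,x)\to(T,y)\text{ subject to }Z'MZ\le R .
\]
\end{enumerate}
If they hold, then $\Psi_t\to\Psi_T$, $\PP^\circ$-almost surely on $\{\Psi_T>0\}$.
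\end{thm}

\begin{rem}
Under Assumption 2.7 of \cite{BMS}, $Z'MZ\le R$ implies $|\Delta Z|\le C\tau^{1/2}$, and hence $|\cG|\le C(\tau^{-1/2}+\tau^{\alpha-1})$ with $\alpha>0$. So (iii) holds. In our setting the theorem of \cite{BMS} therefore follows, without the hypothesis $p\le C\tilde p$.
\end{rem}

\subsection{Absolute continuity}
Now let $\tilde r$ be any guide. Choose $N\ge1$ such that $\tau^Nu$ is smooth, and for $y\in F$ put
\[
\Lambda=\tau^{2N}\Big(|u|^2+2\sum_jV_ju_j\Big),\qquad c_k(y)=\frac1{k!}\,\rA^k\Lambda(T,y).
\]
Define
\begin{equation}\label{eq:kappa}
\kappa(y)=\begin{cases}Q(y)+c_{2N-1}(y)&\text{if }c_0(y)=\dots=c_{2N-2}(y)=0,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
This does not depend on $N$, because $\rA^k(\tau f)=k\rA^{k-1}f$ at $\tau=0$. It involves finitely many derivatives of $b$, $\si$ and $\tau^N\tilde r$ at the single point $(T,y)$.

\begin{thm}\label{thm:ac}
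For every guide, $\kappa\ge0$ almost everywhere on $F$. The restriction of $\PP^\star$ to $\{\kappa(X_T)=0\}$ is absolutely continuous with respect to $\PP^\circ$, and its restriction to $\{\kappa(X_T)>0\}$ is singular. In particular,
\[
\PP^\star\ll\PP^\circ\quad\Longleftrightarrow\quad\kappa=0\text{ almost everywhere on }F^+ .
\]
\end{thm}

The proof also gives the density of the absolutely continuous part, including the cases in which \eqref{eq:formula} fails. It is the limit \eqref{eq:weight}, with the Gaussian function $g$ of Lemma \ref{lem:gauss}.

\begin{cor}
If $b$, $\si$ and $\tau^N\tilde r$ are real analytic, then either $\PP^\star\ll\PP^\circ$ or $\PP^\star\perp\PP^\circ$.
\end{cor}
\begin{proof}
The $c_k$ are analytic on the affine space $F$, and $Q$ is constant off a null set. So either $\{\kappa=0\}$ or its complement is null.
\end{proof}

The conjecture of \cite{BMS} is true when the auxiliary noise acts directly on all observed components.

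\begin{cor}[Non-degenerate observations]\label{cor:nondeg}
Let the guide be linear with $\tilde A=L\tilde a(T)L'$ invertible, and put $A(y)=La(T,y)L'$. Then
\[
\kappa(y)=Q(y)-m+\tr\big[(\tilde A^{-1}A(y)-I)^2\big].
\]
Hence $\PP^\star\ll\PP^\circ$ if and only if $A=\tilde A$ on $F^+$, and in that case \eqref{eq:formula} holds.
\end{cor}
\begin{proof}
The matrix $\tau M$ is smooth and equals $\tilde A^{-1}$ at $T$, so we take $N=1$. At $(T,y)$ we have $\tau u=0$, and the matrix $(V_j(\tau u_k))_{j,k}$ equals $-\si'L'\tilde A^{-1}L\si$. Thus $c_0=0$ and $c_1=\tr[(\tilde A^{-1}A)^2]-2\tr(\tilde A^{-1}A)$, which gives the formula. The matrix $\tilde A^{-1}A$ is similar to a symmetric one, and $Q\ge m$ with equality when $A$ is invertible. So $\kappa(y)=0$ exactly when $A(y)=\tilde A$. At such a point $L(t)(a-\tilde a)L(t)'\to0$, while $MZ=O(\tau^{-1/2})$ on $\{Z'MZ\le R\}$. This gives condition (iii) of Theorem \ref{thm:formula}.
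\end{proof}

\subsection{Existence of valid guides}
\begin{defn}
A point $y\in F$ is \emph{Gaussian} if $LU(T,y)\in\cD_{|U|-1}(y)$ for every bracket $U$ with at least two factors from $V_1,\dots,V_{d'}$.
\end{defn}

Only finitely many brackets need checking, since $\cD_n(y)=\RR^m$ for large $n$. The name is explained by Lemma \ref{lem:gauss}.

\begin{thm}\label{thm:exist}
For every guide, almost every $y$ with $\kappa(y)=0$ is Gaussian. Moreover
\[
\sup_{\text{guides}}\PP^\star\big(\kappa(X_T)=0\big)=\PP^\star(X_T\text{ is Gaussian}).
\]
If all points of $F$ are Gaussian and each $\dim\cD_n$ is constant on $F$, there is a guide with $\PP^\star\ll\PP^\circ$. In particular, for $L=I$ such a guide exists if and only if $v$ is Gaussian.
\end{thm}

\section{Tractable hypo-elliptic models}\label{sec:ex}

In these examples H\"ormander's condition holds everywhere, and $v$ is any value with $0<\rho_0<\infty$.

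\begin{ex}\textbf{FitzHugh--Nagumo model.}
Let $L=[1\ \ 0]$ and
\[
b(x)=\begin{bmatrix}(x_1-x_2-x_1^3+s)/\eps\\ \gamma x_1-x_2+\beta\end{bmatrix},\qquad \si=\tilde\si=\begin{bmatrix}0\\ \si_0\end{bmatrix},\qquad \eps,\si_0>0 .
\]
Obtain $\tilde b$ from $b$ by replacing $x_1^3$ with its tangent at $v$, as in \cite[Example 4.2]{BMS}. Then \eqref{eq:formula} holds.

\emph{Proof:} Neither process explodes, because $x'b(x)\le C(1+|x|^2)$ and $\tilde r$ is affine in $x$. We have $L(t)=[1+O(\tau)\ \ -\tau/\eps+O(\tau^2)]$, so $M^\dagger$ is of exact order $\tau^3$. For bounded $x$ with $Z'MZ\le R$ this gives $x_1-v=O(\tau)$ and $\tilde r=O(\tau^{-3/2})$. Hence $b-\tilde b=O(\tau^2)$ and $\cG=O(\tau^{1/2})$. Apply Theorem \ref{thm:formula}.
\end{ex}

\begin{ex}\textbf{Integrated diffusion with state-dependent noise.}
Let $L=[1\ \ 0]$ and
\[
\dd X_{t,1}=(\alpha_1X_{t,1}+\alpha_2X_{t,2})\dd t,\qquad \dd X_{t,2}=\beta(t,X_t)\dd t+\gamma(X_t)\dd W_t .
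\]
Here $\alpha_2\ne0$, $\beta$ is smooth and Lipschitz, and $\gamma$ is smooth and bounded away from $0$ and $\infty$. Let the auxiliary process have the same first equation and $\tilde\si=[0\ \ \tilde\gamma]'$ with $\tilde\gamma>0$. For smooth bounded $\vartheta$, the guide $\vartheta(x)L(t)'MZ$ has
\[
\kappa(y)=3(\theta-1)^2,\qquad\theta=\vartheta(y)\gamma(y)^2/\tilde\gamma^2 .
\]

\emph{Proof:} Here $Q=3$. We use the notation of Section \ref{sec:charts}, with the coordinate $\xi=Z$ of weight $3$. We have $V_1Z=-\alpha_2\gamma\tau+O(\tau^2)$ and $V_0Z=O(\tau)$. So the chart is compatible, $\hat V_0=-\partial_\tau$, $\hat V_1=-\alpha_2\gamma\tau\partial_\xi$, and $\hat\xi_1\sim N(0,\alpha_2^2\gamma^2/3)$. The leading part of $u$ is $3\theta\xi/(\alpha_2\gamma\tau^2)$. By \eqref{eq:moment}, $\kappa=3+3\theta^2-6\theta$.

The first experiment in \cite[Example 4.5]{BMS} has $\vartheta=1$, $\gamma=2+\frac12\cos x_2$ and $\tilde\gamma=5/2$. There $LaL'=L\tilde aL'=0$, and yet $\kappa>0$ almost everywhere, so $\PP^\star\perp\PP^\circ$. Thus the conjectured matching condition is not sufficient in general. (That experiment includes a small observation noise, whereas we condition exactly.)

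The choice $\vartheta=\tilde\gamma^2/\gamma^2$ gives $\kappa=0$ and so restores absolute continuity. It is the guiding term suggested in \cite[Section 7.1]{BMS}, with the diffusion matrix frozen at the current state.
\end{ex}

\begin{ex}\textbf{Brownian motion and its area.}
Let $L=I$, $b=0$, $V_1=\partial_1-x_2\partial_3$ and $V_2=\partial_2+x_1\partial_3$. Then $[V_1,V_2]=2\partial_3\notin\cD_1(v)$, so no $v$ is Gaussian. Hence $\PP^\star\perp\PP^\circ$ for every guide.
\end{ex}

\section{Behaviour of the bridge near the endpoint}\label{sec:end}

\subsection{Time reversal}
We use the following facts from \cite[Chapter 4]{Kun}. If $b$ and $\si$ are smooth with compact support, \eqref{eq:sde} generates a flow of diffeomorphisms $\Phi_{r,t}$. The inverse $\check X^{t,x}_r=\Phi_{r,t}^{-1}(x)$ and its Jacobian determinant $J^{t,x}_r$ are continuous in $(r,t,x)$, and $J$ has locally bounded moments of all orders. The inverse solves the backward equation: with $B_s=W_{t-s}-W_t$ and $f$ smooth,
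\begin{equation}\label{eq:backito}
\dd f(t-s,\check X^{t,x}_{t-s})=\rA f\dd s+\sum_jV_jf\dd B^j_s .
\end{equation}
For general coefficients we define $\check X$ and $J$ by truncation. The process $\check X$ may explode, and after that we set $J=0$.

Let $H\ge0$ be a functional of a path and of the increments of $W$ on $[s,t]$. Let $X^{s,x}$ be the solution started from $x$ at time $s$. A change of variables, first for paths confined to a ball, gives
\begin{equation}\label{eq:dual}
\int\EE H(X^{s,x},W)\dd x=\int\EE\big[H(\check X^{t,x},W)J^{t,x}_s\big]\dd x .
\end{equation}

\begin{lem}\label{lem:rev}
Under $\PP^\star$ both $X$ and $W$ have limits at $T$, and $X_T\in F$. For Borel $K\subset F$, the measure $\PP^\star_K=\PP^\star(\,\cdot\cap\{X_T\in K\})$ has density $\rho_K(t,X_t)/\rho_0$ with respect to $\PP$ on $\cF_t$. For $0<s<T$ and $H$ as above on $[s,T]$,
\begin{equation}\label{eq:rev}
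\rho_0\,\EE^\star_KH(X,W)=\int_K\EE\big[H(\check X^{T,y},W)\,J^{T,y}_s\,q(s,\check X^{T,y}_s)\big]\dd y .
\end{equation}
\end{lem}

The proof is in Appendix \ref{app:rev}.

\subsection{Centring and scaling}\label{sec:charts}
Call a Borel set $E\subset F$ \emph{thick} if each of its points is a Lebesgue density point of $E$. If $m=d$, the one-point set $F$ counts as thick. Every Borel set has a thick subset of full measure. If a smooth function on $F$ vanishes on a thick set, then so do all its derivatives.

A \emph{chart over} a thick set $E$ consists of integer weights $w_1,\dots,w_m\ge1$ and smooth coordinates $(\tau,\xi,z)\in\RR\times\RR^m\times F$ near $\{T\}\times E$, in which $(T,y)$ is $(0,0,y)$ for $y\in F$. Put $\delta_\tau=\operatorname{diag}(\tau^{w_i/2})$.

A function $f$ with a finite pole has a formal expansion $\sum f_{k,\alpha}(z)\tau^k\xi^\alpha$, with $k$ bounded below. Give $\tau^k\xi^\alpha$ the \emph{degree} $2k+\sum_iw_i\alpha_i$. Let $[f]_n(\tau,\xi,z)$ be the finite sum of the terms of degree $n$. Write $f\in\cO_n$ if all terms of degree below $n$ vanish for $z\in E$. Smooth functions lie in $\cO_0$, and $\cO_n\cO_l\subset\cO_{n+l}$. The derivatives $\partial_\tau$, $\partial_{\xi_i}$ and $\partial_z$ map $\cO_n$ into $\cO_{n-2}$, $\cO_{n-w_i}$ and $\cO_n$; the last uses thickness.

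Let $K\subset E$ be compact and $f\in\cO_n$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(\tau,\delta_\tau\zeta,z)=\tau^{n/2}\big([f]_n(1,\zeta,z)+O(\tau^{1/2})\big),
\end{equation}
uniformly for $z\in K$ and bounded $\zeta$. For a small $\tau_0>0$ define the \emph{tube}
\[
S=\big\{0<\tau<\tau_0,\ \ |\delta_\tau^{-1}\xi|<\log(1/\tau),\ \ \operatorname{dist}(z,K)<\tau^{1/2}\log(1/\tau)\big\}.
\]
The coefficients of degree below $n$ vanish to infinite order on $K$, so on $S$ they are smaller than any power of $\tau$. Taylor's formula therefore also gives
\begin{equation}\label{eq:tube}
|f|\le C\tau^{n/2}\log^C(1/\tau)\qquad\text{on }S .
\end{equation}

The chart is \emph{compatible} if $V_0\xi_i\in\cO_{w_i-2}$ and $V_j\xi_i\in\cO_{w_i-1}$ for all $i,j$. In that case each bracket $U$ maps $\cO_n$ into $\cO_{n-|U|}$. For $f\in\cO_n$ and fixed $z=y\in E$,
\begin{equation}\label{eq:hat}
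[Uf]_{n-|U|}=\hat U[f]_n,\qquad\text{where}\quad\hat U=(U\tau)\partial_\tau+\sum_i[U\xi_i]_{w_i-|U|}\,\partial_{\xi_i}.
\end{equation}
In particular $U\mapsto\hat U$ preserves commutators.

Call a vector field on $\RR^m$ \emph{triangular} if its $i$-th component is a polynomial in those $\xi_k$ with $w_k<w_i$. Such a field has zero divergence, and its integral curves are polynomial. For fixed $\tau$, the $\xi$-part of each $\hat U$ is triangular.

The \emph{tangent process} $\hat\xi=\hat\xi^y$ starts at $0$ and solves \eqref{eq:backito} with $\hat V_0,\hat V_j$ in place of $V_0,V_j$, driven by a Wiener process $B$. Thus $(s,\hat\xi_s)$ has generator $\mathcal L=-\hat V_0+\frac12\sum_j\hat V_j^2$. By It\^o's formula and induction on $n$, a polynomial of degree $n$ in $(s,\hat\xi_s)$ lies in the sum of the Wiener chaoses of order at most $n$. For smooth $f\in\cO_{2l}$ with $l\ge0$, \eqref{eq:hat} and Dynkin's formula give
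\begin{equation}\label{eq:moment}
\rA^kf(T,y)=0\quad(k<l),\qquad \frac{\rA^lf(T,y)}{l!}=\frac{\mathcal L^l[f]_{2l}}{l!}=\EE\,[f]_{2l}(1,\hat\xi_1,y).
\end{equation}

For the rest of this section we fix a compatible chart over $E$ and a compact $K\subset E$.

\begin{lem}\label{lem:tube}
Fix $R<\infty$. Consider starting points $(t,x)$ with $s<t\le T$, $z\in K$ and $|\xi_i|\le R\tau^{w_i/2}$ for all $i$. As $s\uparrow T$, the probability that $(r,\check X^{t,x}_r)\in S$ for all $r\in[s,t]\setminus\{T\}$ tends to one, uniformly over these points.
\end{lem}
\begin{proof}
Stop $\check X$ when it leaves a fixed compact neighbourhood of $\{T\}\times K$ inside the chart. For smooth $f\in\cO_n$ and small $h\ge T-t$ we claim that
\[
\EE\sup_{T-h\le r\le t}|f(r,\check X_r)|^2\le Ch^n .
\]
For $n\le0$ this is trivial. For $n\ge1$ use \eqref{eq:backito}, Doob's inequality and induction. The initial value contributes $Ch^n$ by \eqref{eq:taylor}, the martingale $Ch\cdot h^{n-1}$, and the drift $Ch^2\cdot h^{n-2}$.

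Apply the claim to each $\xi_i$. The displacement of $z$ satisfies the same bound with $n=1$. By Chebyshev's inequality, the conditions defining $S$ fail for some $T-r\in[2^{-k-1},2^{-k}]$ with probability at most $C/k^2$. Sum over the $k$ with $2^{-k-1}\le T-s$. A path that stays in $S$ is not stopped if $T-s$ is small.
\end{proof}

\begin{lem}\label{lem:blow}
Let $\QQ\ll\PP^\star$ be a probability measure with $\QQ(X_T\in E)=1$. For $f\in\cO_n$ put
\[
f^\eps_s=\eps^{-n}f(T-\eps^2s,X_{T-\eps^2s}),\qquad B^\eps_s=\eps^{-1}(W_{T-\eps^2s}-W_T).
\]
Under $\QQ$, as $\eps\downarrow0$, the triple $(X_T,B^\eps,f^\eps)$ converges in law to $(\eta,B,[f]_n(\cdot,\hat\xi^\eta,\eta))$, where $\eta$ is independent of $B$. The convergence is locally uniform in $s>0$ and holds jointly for finitely many $f$.
\end{lem}
\begin{proof}
After multiplying by a power of $\tau$ we may take $f$ smooth. First replace $X$ by $\check X^{T,y}$ with $y\in E$, and work under $\PP$. Then $B^\eps$ is a Wiener process; let it drive $\hat\xi^y$. We claim that $f^\eps_s-[f]_n(s,\hat\xi^y_s,y)\to0$ in probability, locally uniformly in $s\ge0$. For $n\le0$ this follows from continuity. For $n\ge1$, \eqref{eq:backito} gives
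\[
f^\eps_s=\int_0^s(\rA f)^\eps_r\dd r+\sum_j\int_0^s(V_jf)^\eps_r\dd B^{\eps,j}_r,
\]
with $\rA f\in\cO_{n-2}$ and $V_jf\in\cO_{n-1}$. The claim follows by induction from \eqref{eq:hat} and It\^o's formula for $\hat\xi^y$.

By \eqref{eq:rev}, the law of the final part of the path under $\QQ$ arises from that of $(\check X^{T,y},W)$ under $\dd y\otimes\PP$ by an integrable weight. Approximate this weight in $L^1$ by functions of $y$ and of $W$ on $[0,t]$, $t<T$. On any bounded interval, $B^\eps$ is independent of such a function once $\eps$ is small. The lemma follows.
\end{proof}

\subsection{A sufficient condition for absolute continuity}
Write $\dd x=\mathsf j(\tau,\xi,z)\dd\xi\dd z$. In the next result the chart is restricted to a neighbourhood of $\{T\}\times K$ on which $g$ is defined.

\begin{prop}\label{prop:suff}
Let the $w_i$ be odd, let $\Sigma(\tau,z)$ be smooth and positive definite near $\{0\}\times K$, and put
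\begin{equation}\label{eq:g}
g=\phi(\xi;\delta_\tau\Sigma\delta_\tau)\big/\,\mathsf j(0,0,z).
\end{equation}
Suppose that $\cA g/g\in\cO_{-1}$ and $u_j-V_j\log g\in\cO_0$ for all $j$. Then $\PP^\star_K\ll\PP^\circ$, $(\rho_K/g)(t,X_t)\to1$ $\PP^\star_K$-almost surely, and
\begin{equation}\label{eq:weight}
\frac{\dd\PP^\star_K}{\dd\PP^\circ}=\lim_{t\uparrow T}\frac{(g\ind_S)(t,X_t)}{\rho_0D_t}\qquad\text{in }L^1(\PP^\circ).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.} Put $g_S=g\ind_S$. We show that
\begin{equation}\label{eq:llt}
\EE\,|\rho_K-g_S|(s,X_s)\to0\qquad\text{as }s\uparrow T .
\end{equation}
As $t\uparrow T$, the measures $g_S(t,x)\dd x$ converge weakly to $\ind_K\dd y$, and their supports stay bounded. For $s<t<T$ let $A_{s,t}$ be the event that the path stays in $S$ during $[s,t]$, and let
\[
h_{s,t}(x)=\EE\big[g(t,X^{s,x}_t);A_{s,t}\big].
\]
By continuity of $p$, $\limsup_{t\uparrow T}h_{s,t}(x)\le\rho_K(s,x)$.

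Until the exit from $S$, the process $g(r,X_r)\exp(-\int_s^r\cA g/g)$ is a nonnegative local martingale. By \eqref{eq:tube} the integral is bounded by a constant $e(s)$ that tends to zero as $s\uparrow T$. So $h_{s,t}\le\mathrm e^{e(s)}g_S(s,\cdot)$. The reverse Fatou lemma now gives
\begin{equation}\label{eq:upper}
\limsup_{t\uparrow T}\int q(s,x)h_{s,t}(x)\dd x\le\mathrm e^{e(s)}\,\EE\,(\rho_K\wedge g_S)(s,X_s).
\end{equation}
By \eqref{eq:dual}, the integral on the left equals
\[
\int g(t,x)\,\EE\big[q(s,\check X^{t,x}_s)J^{t,x}_s;A_{s,t}\big]\dd x .
\]
Restrict it to $z\in K$ and $|\delta_\tau^{-1}\xi|\le R$. As $s\uparrow T$ we have $J^{t,x}_s\to1$ and $\check X^{t,x}_s-z\to0$ in probability, uniformly on this set. Apply Lemma \ref{lem:tube} and then let $R\to\infty$. With \eqref{eq:upper} this gives
\[
\liminf_{s\uparrow T}\EE\,(\rho_K\wedge g_S)(s,X_s)\ge\int_Kq(T,y)\dd y=\rho_K(0,x_0).
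\]
Since $\EE\rho_K(s,X_s)=\rho_K(0,x_0)$ and $\EE g_S(s,X_s)\to\rho_K(0,x_0)$, we obtain \eqref{eq:llt}.

\emph{Step 2.} We may assume that $\PP^\star_K\ne0$. The continuous martingale $N_t=\rho_K(t,X_t)$ satisfies $\dd N=N\,u^{\star\prime}\dd W$ while it is positive, for some predictable $u^\star$. Under the normalised measure $\PP^\star_K$, the process $W^\star=W-\int u^\star\dd t$ is a Wiener process. For predictable $h$ with locally bounded paths on $[0,T)$,
\[
\log\frac{N_t}{N_0\,\cE(h)_t}=\int_0^t(u^\star-h)'\dd W^\star+\frac12\int_0^t|u^\star-h|^2\dd r .
\]
Hence, $\PP^\star_K$-almost surely,
\begin{equation}\label{eq:crit}
\frac{N_t}{\cE(h)_t}\text{ has a limit in }(0,\infty],\text{ which is finite if and only if }\int_0^T|u^\star-h|^2\dd t<\infty .
\end{equation}

By Lemmas \ref{lem:rev} and \ref{lem:tube}, $\PP^\star_K$-almost every path eventually stays in $S$. Take $h=(\ind_S\,\si'\nabla_x\log g)(\cdot,X)$. Inside $S$, It\^o's formula gives $\dd\log(g/\cE(h))=(\cA g/g)\dd t$. So by \eqref{eq:tube}, $g(t,X_t)/\cE(h)_t$ has a limit in $(0,\infty)$.

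By \eqref{eq:llt}, $g/\rho_K\to1$ in $\PP^\star_K$-probability. So the limit in \eqref{eq:crit} is finite, $\rho_K/g\to1$ almost surely, and $\int_0^T|u^\star-h|^2\dd t<\infty$. Also $\int_0^T|h-u|^2\dd t<\infty$, by \eqref{eq:tube}. Applying \eqref{eq:crit} to $u$ shows that $N_t/(\rho_0D_t)$ has a finite limit $\PP^\star_K$-almost surely.

This is the density process of $\PP^\star_K$ relative to $\PP^\circ$. The singular part of a measure is carried by the event on which its density process tends to infinity \cite[Section VII.6]{Shi}. Hence $\PP^\star_K\ll\PP^\circ$, and the density process converges in $L^1(\PP^\circ)$. Now \eqref{eq:weight} follows from \eqref{eq:llt}.
\end{proof}

\section{The tangent process}\label{sec:tangent}

\subsection{Charts adapted to the brackets}
\begin{lem}\label{lem:cells}
Up to a null set, $F$ is a countable disjoint union of thick sets $E$, each of which has a compatible chart and spatial brackets $Y_1,\dots,Y_m$ of weights $w_1,\dots,w_m$ such that:
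\begin{enumerate}
\item[(a)] for $y\in E$ and all $n$, the vectors $LY_i(T,y)$ with $w_i\le n$ form a basis of $\cD_n(y)$;
\item[(b)] $Y_i=\partial_{\xi_i}$ on $\{\xi_{i+1}=\dots=\xi_m=0\}$, and $V_0=-\partial_\tau$ on $\{\xi=0\}$.
\end{enumerate}
If each $\dim\cD_n$ is constant on $F$, every point of $F$ has an open neighbourhood with these properties.
\end{lem}

The proof is in Appendix \ref{app:cells}. We call such a set $E$ a \emph{cell}. Thick subsets of cells are cells, and $Q=\sum_iw_i$ on a cell.

Property (b) passes to $\hat Y_i$ and $\hat V_0$. By homogeneity, $\hat Y_i-\partial_{\xi_i}$ involves only the $\partial_{\xi_k}$ with $w_k>w_i$. So the $\hat Y_i$ span $\RR^m$ at every point. By H\"ormander's theorem \cite{Hor}, an operator $X_0+\sum_jX_j^2+c$ is hypoelliptic if the $X_j$, including $X_0$, and their commutators span the tangent space everywhere. The fields $\hat V_0,\hat V_j$ have zero divergence, so the forward equation shows that $\hat\xi_s$ has a density $\hat\rho(s,\xi)$, smooth for $s>0$, with
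\begin{equation}\label{eq:FP}
\Big(\hat V_0+\tfrac12\sum_j\hat V_j^2\Big)\hat\rho=0,\qquad\hat\rho(s,\xi)=s^{-Q/2}\psi(\delta_s^{-1}\xi),\qquad\psi=\hat\rho(1,\cdot).
\end{equation}
The second identity is Brownian scaling.

Say that $f$ has \emph{exact degree} $n$ on $E$ if $f\in\cO_n$ and $[f]_n(\cdot,\cdot,y)\ne0$ for all $y\in E$. Given $f$ with a finite pole, we can subdivide the cells so that on each of them either $f\in\cO_{-1}$ or $f$ has exact degree $n\le-2$.

\begin{lem}\label{lem:exact}
Let $f$ have exact degree $n$ on a cell, and let $\QQ$ be as in Lemma \ref{lem:blow}. Then for some $0<s_1<s_2$, the integral $\int_{s_1}^{s_2}f^\eps_s\dd s$ does not tend to zero in $\QQ$-probability.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{lem:blow} and continuity in $s$ give $[f]_n(1,\hat\xi^\eta_1,\eta)=0$ almost surely. But given $\eta$, this is a non-zero polynomial in a random vector with a density.
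\end{proof}

\subsection{The meaning of $\kappa$}
\begin{lem}\label{lem:kappa}
If $u$ has exact degree $n\le-2$ on a cell, then $\kappa=\infty$ there. If $u\in\cO_{-1}$ and $\hat u=[u]_{-1}$, then at each point of the cell
\begin{equation}\label{eq:score}
\kappa=\sum_j\int_{\{\psi>0\}}\big(\hat u_j-\hat V_j\log\psi\big)^2\psi\dd\xi\qquad(\text{at }\tau=1).
\end{equation}
In that case $\kappa=0$ if and only if $\hat V_j\hat\rho=\hat u_j\hat\rho$ for all $j$.
\end{lem}
\begin{proof}
In the first case $V_ju_j\in\cO_{n-1}\subset\cO_{2n+1}$. By \eqref{eq:moment}, $c_{2N+n}=\EE|[u]_n(1,\hat\xi_1,y)|^2>0$, so $\kappa=\infty$. In the second case \eqref{eq:moment} gives
\[
\kappa=Q+\int\Big(|\hat u|^2+2\sum_j\hat V_j\hat u_j\Big)\psi\dd\xi .
\]
We claim that
\begin{equation}\label{eq:fisher}
\sum_j\int_{\{\psi>0\}}\frac{(\hat V_j\psi)^2}{\psi}\dd\xi=Q .
\end{equation}
Given this, \eqref{eq:score} follows by expanding the square and integrating by parts, since $\psi$ has all moments and $\nabla\psi=0$ on $\{\psi=0\}$. The last assertion then follows by homogeneity.

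To prove \eqref{eq:fisher}, let $\Xi$ be the sum of the $\xi$-part of $\hat V_0$ and $\frac12\sum_iw_i\xi_i\partial_{\xi_i}$. Then $\operatorname{div}\Xi=Q/2$, and \eqref{eq:FP} reads
\[
\mathcal K\psi=0,\qquad\mathcal K=\tfrac12\sum_j\hat V_j^2+\Xi+Q/2 .
\]
The adjoint of $\mathcal K$ has polynomial coefficients and annihilates constants. Let $\beta(0)=\beta'(0)=0$, with $\beta''\ge0$ smooth and compactly supported in $(0,\infty)$. Then
\[
2\mathcal K\beta(\psi)=\beta''(\psi)\sum_j(\hat V_j\psi)^2-Q\big(\psi\beta'(\psi)-\beta(\psi)\big).
\]
Integrate against cutoffs $\chi(\xi/R)\uparrow1$. The left side tends to zero, because $\beta(\psi)\le C\psi$ has all moments. Hence
\[
\int\beta''(\psi)\sum_j(\hat V_j\psi)^2\dd\xi=Q\int\!\!\int_0^{\psi}r\beta''(r)\dd r\dd\xi .
\]
Letting $\beta''(r)\uparrow1/r$ gives \eqref{eq:fisher}.
\end{proof}

\subsection{Gaussian tangents}
\begin{lem}\label{lem:rec}
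If $\Xi$ is triangular and $\Xi f=cf$ for a smooth probability density $f$ and a constant $c$, then $\Xi=0$.
\end{lem}
\begin{proof}
The flow of $\Xi$ preserves volume and multiplies $f$ by $\mathrm e^{cs}$. So $c=0$, and the flow preserves $f\dd\xi$. By Poincar\'e's theorem, almost every integral curve starting in $\{f>0\}$ is recurrent. A recurrent polynomial curve is constant. So the polynomial field $\Xi$ vanishes on a set of positive measure.
\end{proof}

\begin{lem}\label{lem:gauss}
A point $y$ of a cell is Gaussian if and only if the fields $\hat U$, with $U$ spatial, commute. If all points of the cell are Gaussian, then the $w_i$ are odd and $\hat\rho=\phi(\xi;\delta_\tau\Sigma(y)\delta_\tau)$ on the cell, for a smooth function $\Sigma(z)$. The corresponding function $g$ in \eqref{eq:g} satisfies
\[
\cA g/g\in\cO_{-1},\qquad V_j\log g\in\cO_{-1},\qquad[V_j\log g]_{-1}=\hat V_j\log\hat\rho .
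\]
\end{lem}
\begin{proof}
For spatial $U$ we have $LU=\sum_i(U\xi_i)LY_i$ at $(T,y)$, and $U\xi_i$ vanishes there if $w_i>|U|$. So $\hat U$ vanishes at the origin if and only if $LU(T,y)\in\cD_{|U|-1}(y)$.

Consider the fields $\hat U$ for which $U$ has at least two factors from $V_1,\dots,V_{d'}$. They span an ideal, and $y$ is Gaussian exactly when its members vanish at the origin. If they all vanish there to order $k$, then taking commutators with $\hat V_0$ and the $\hat Y_i$ shows that they vanish to order $k+1$. So $y$ is Gaussian exactly when the ideal is zero. This is equivalent to the commutativity stated in the lemma.

At a Gaussian point each $Y_i$ has exactly one factor from $V_1,\dots,V_{d'}$, so $w_i$ is odd. Commutativity and Lemma \ref{lem:cells}(b) give $\hat Y_i=\partial_{\xi_i}$ everywhere. The fields $\hat V_j$ and $[\hat Y_i,\hat V_0]$ commute with these, so their coefficients do not depend on $\xi$. As $\hat V_0=-\partial_\tau$ on $\{\xi=0\}$, the tangent equation has the form
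\[
\dd\hat\xi_s=A(s,y)\hat\xi_s\dd s+C(s,y)\dd B_s .
\]
The entries of $A$ and $C$ are polynomials in $s$ built from Taylor coefficients of $V_0\xi_i$ and $V_j\xi_i$. They are therefore defined and smooth for all $z$ in the chart. Let $\Sigma(z)$ be the covariance of this linear equation at time $1$. It is positive definite on the cell, since $\hat\xi_1$ has a density.

Finally $\log g+\frac Q2\log\tau\in\cO_0$. By \eqref{eq:hat}, $V_j\log g$ has the stated leading part and $\cA g/g\in\cO_{-2}$. The part of $\cA g/g$ of degree $-2$ vanishes on the cell by \eqref{eq:FP}.
\end{proof}

\begin{prop}\label{prop:rigid}
If $u\in\cO_{-1}$ on a cell and $\kappa(y)=0$ at a point $y$ of the cell, then $y$ is Gaussian.
\end{prop}
\begin{proof}
By Lemma \ref{lem:kappa} and \eqref{eq:FP},
\begin{equation}\label{eq:logder}
\hat V_j\hat\rho=\hat u_j\hat\rho,\qquad\hat V_0\hat\rho=\hat u_0\hat\rho,\qquad\hat u_0=-\tfrac12\sum_j(\hat u_j^2+\hat V_j\hat u_j).
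\end{equation}

\emph{Step 1: Gaussian tails.} Fix $0<s_1<s_2$ and put
\begin{equation}\label{eq:Ginc}
G=B_{s_1}-B_{s_2}-\int_{s_1}^{s_2}\hat u(s,\hat\xi_s)\dd s .
\end{equation}
Apply \eqref{eq:dual} to the fields $\hat V_0,\hat V_j$, for which $J=1$. It shows that $\hat\xi$, read from $s_2$ down to $s_1$, is the forward diffusion started from Lebesgue measure and weighted by $\hat\rho(s_1,\cdot)$ at its end. The total increment of its driving noise $W$ is $B_{s_1}-B_{s_2}$. Along the forward diffusion $\dd\hat\rho=\hat\rho\,\hat u'\dd W$, so the weight is $\hat\rho(s_2,x)\cE(\hat u)$, where $x$ is the starting point. For $\lambda\in\RR^{d'}$ we get
\[
\EE\,\mathrm e^{\lambda'G}=\mathrm e^{|\lambda|^2(s_2-s_1)/2}\int\hat\rho(s_2,x)\,\EE_x\cE(\hat u+\lambda)\dd x\le\mathrm e^{|\lambda|^2(s_2-s_1)/2}.
\]
By the Cauchy--Schwarz inequality, $H=\int_{s_1}^{s_2}\hat u_j(s,\hat\xi_s)\dd s$ satisfies $\EE\,\mathrm e^{\theta H}\le\mathrm e^{C\theta^2}$ for all $\theta\in\RR$.

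\emph{Step 2: $\hat u$ is affine in the noise.} The variable $H$ has a finite chaos expansion with symmetric kernels $f_k$. Let $h$ be deterministic with $\|h\|_{L^2}=1$, and give $B$ the drift $\lambda h$ with $\lambda\in\RR$. The mean of $H$ becomes $P(\lambda)=\sum_k\lambda^k\langle f_k,h^{\otimes k}\rangle$, and the relative entropy of the new law is $\lambda^2/2$. The entropy inequality gives $\theta P(\lambda)\le\lambda^2/2+C\theta^2$. Taking $\theta=\pm\lambda$ shows that $P$ grows at most linearly. Hence $f_k=0$ for $k\ge2$.

Let $\cH$ be the space of polynomials $f$ in $\xi,\tau,\tau^{-1}$ such that, for every $s>0$, $f(s,\hat\xi_s)$ has no chaos component of order above one. Letting $s_2\downarrow s_1$ in $H/(s_2-s_1)$ shows that $\hat u_j\in\cH$.

\emph{Step 3: commutativity.} Let $f\in\cH$. The variable $\mathcal Lf(s,\hat\xi_s)$ is an $L^2$-limit of conditional expectations of difference quotients of $f(s,\hat\xi_s)$, so $\mathcal Lf\in\cH$. By It\^o's formula the integrals $\sum_j\int\hat V_jf\dd B^j$ then lie in the first chaos, so their integrands are deterministic. Since $\hat\xi_s$ has a density, $\hat V_jf$ is a function of $\tau$ alone. Consequently $\hat V_0f=-\mathcal Lf\in\cH$.

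We claim that each field $\Xi=(\operatorname{ad}\hat V_0)^k\hat V_j$ maps $\cH$ into functions of $\tau$, and satisfies $\Xi\hat\rho=f_\Xi\hat\rho$ for some $f_\Xi\in\cH$. This is true for $k=0$. The first property passes from $\Xi$ to $[\hat V_0,\Xi]$, because $\hat V_0\cH\subset\cH$. So does the second, because \eqref{eq:logder} gives
\[
f_{[\hat V_0,\Xi]}=\hat V_0f_\Xi-\Xi\hat u_0=\hat V_0f_\Xi+\sum_j(\Xi\hat u_j)\,\hat u_j\in\cH .
\]
For two such fields, $[\Xi_1,\Xi_2]\hat\rho=(\Xi_1f_{\Xi_2}-\Xi_2f_{\Xi_1})\hat\rho$, and the factor depends only on $\tau$. Lemma \ref{lem:rec} gives $[\Xi_1,\Xi_2]=0$. So these fields span an abelian ideal, which contains $\hat U$ for every spatial $U$. Apply Lemma \ref{lem:gauss}.
\end{proof}

\section{Proofs of Theorems \ref{thm:ac}, \ref{thm:exist} and \ref{thm:formula}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:ac}}
Subdivide the cells so that on each of them either $u\in\cO_{-1}$ or $u$ has exact degree $n\le-2$. By Lemma \ref{lem:kappa}, $\kappa\ge0$ on every cell. Subdivide again so that either $\kappa=0$ throughout a cell or $\kappa>0$ throughout it.

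Suppose that $\kappa=0$ on the cell $E$. Then $u\in\cO_{-1}$, and all points of $E$ are Gaussian by Proposition \ref{prop:rigid}. For the function $g$ of Lemma \ref{lem:gauss}, Lemma \ref{lem:kappa} gives $u_j-V_j\log g\in\cO_0$. By Proposition \ref{prop:suff}, $\PP^\star_K\ll\PP^\circ$ for every compact $K\subset E$. Hence $\PP^\star_E\ll\PP^\circ$.

Now suppose that $\PP^\star_E$ is not singular with respect to $\PP^\circ$. We show that $\kappa$ vanishes somewhere on $E$. There is a probability measure $\QQ$ with $\QQ\ll\PP^\star_E$ and $\QQ\ll\PP^\circ$. Let $n$ be the exact degree of $u$ if this is at most $-2$, and let $n=-1$ otherwise. Under $\PP^\circ$, the process $W^\circ=W-\int u\dd t$ is a Wiener process. For $0<s_1<s_2$ put
\[
G_\eps=\eps^{-1}\big(W^\circ_{T-\eps^2s_1}-W^\circ_{T-\eps^2s_2}\big)=B^\eps_{s_1}-B^\eps_{s_2}-\eps^{n+1}\int_{s_1}^{s_2}u^\eps_s\dd s .
\]
Replace $\dd\QQ/\dd\PP^\circ$ by its conditional expectation given $\cF_{T-\eps^2s_2}$. By martingale convergence this changes $\QQ$ by $o(1)$ in total variation. Under the new measure, $G_\eps$ has law $N(0,(s_2-s_1)I)$ and is independent of $\cF_{T-\eps^2s_2}$.

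In particular $G_\eps$ is tight under $\QQ$. If $n\le-2$, then $\int_{s_1}^{s_2}u^\eps_s\dd s\to0$ in probability, contrary to Lemma \ref{lem:exact}. So $n=-1$. Apply Lemma \ref{lem:blow} to $u$ and the $\xi_i$. It shows that $G_\eps$ converges in law to the variable $G$ of \eqref{eq:Ginc}, with $y=\eta$. Since $X_{T-\eps^2s_2}\to X_T$, the limit $G$ is centred Gaussian and independent of $(\eta,\hat\xi_{s_2})$.

Take $s_2=1$ and $f\in C_c^\infty(\RR^m)$. Then $\EE[f(\hat\xi_1)G\mid\eta]=0$. Divide by $1-s_1$ and let $s_1\uparrow1$. It\^o's formula gives
\[
\EE\big[(\hat V_jf+\hat u_jf)(1,\hat\xi_1)\,\big|\,\eta\big]=0\qquad\text{almost surely}.
\]
Use a countable dense family of $f$ and integrate by parts. This gives $\hat V_j\psi=\hat u_j\psi$ for almost every value of $\eta$. So $\kappa(\eta)=0$ by Lemma \ref{lem:kappa}. \qed

\subsection{Proof of Theorem \ref{thm:exist}}
The first assertion follows from Lemma \ref{lem:kappa} and Proposition \ref{prop:rigid}. It bounds the supremum from above.

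For the lower bound, choose finitely many disjoint compact sets $K_l$, each inside a cell of Gaussian points, that carry all but an arbitrarily small part of $\PP^\star(X_T\text{ is Gaussian})$. Let $g_l$ be given by Lemma \ref{lem:gauss}. Put
\[
\tilde r=\sum_l\chi_l\nabla_x\log g_l,
\]
where the smooth cutoffs $\chi_l$ have disjoint compact supports in the domains of the $g_l$, and $\chi_l=1$ near $\{T\}\times K_l$. Then $\tilde r$ has a finite pole. Also $u$ is bounded on $[0,t]\times\RR^d$ for each $t<T$, so by Girsanov's theorem \eqref{eq:prop} does not explode. By Lemmas \ref{lem:kappa} and \ref{lem:gauss}, $\kappa=0$ on each $K_l$.

If all points are Gaussian and the dimensions are constant, cover $F$ by open cells. Take a locally finite family $\chi_1,\chi_2,\dots$, with $\chi_l$ compactly supported in the domain of $g_l$ and in $\{\tau<1/l\}$, that sums to one on $\{T\}\times F$. All cells have the same weights, so the same formula defines a guide.

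The number $\kappa$ is local and does not depend on the chart. So by Lemma \ref{lem:kappa}, in the chart of any cell, each $V_j\log g_l$ lies in $\cO_{-1}$ with leading part $\hat V_j\log\hat\rho$ wherever it is defined. The same then holds for $u_j$. Hence $\kappa=0$, and Theorem \ref{thm:ac} applies. \qed

\subsection{Proof of Theorem \ref{thm:formula}}
Since $\cG=\cA\tilde\rho/\tilde\rho$, It\^o's formula gives
\begin{equation}\label{eq:DPsi}
\tilde\rho(0,x_0)\,D_t\Psi_t=\tilde\rho(t,X_t).
\end{equation}
For $\chi\in C_c(\RR^d)$, the measures $\chi(x)\tilde\rho(t,x)\dd x$ converge weakly to $\chi\dd y$ on $F$ as $t\uparrow T$.

\subsubsection*{The inequality}
Let $\chi\in C_c(\RR^d)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le R\}$. Let $A\in\cF_s$ with $A\subset\{|X_s|\le R\}$. By \eqref{eq:DPsi}, the Markov property and the continuity of $p$,
\begin{align*}
\bar\rho\,\EE^\circ[\Psi_t\chi(X_t);A]&=\rho_0^{-1}\EE[\tilde\rho(t,X_t)\chi(X_t);A]\\
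&\longrightarrow\rho_0^{-1}\EE\Big[\int_Fp(s,X_s;T,y)\chi(y)\dd y;A\Big]\le\PP^\star(A).
\end{align*}
Fatou's lemma gives $\bar\rho\,\Psi_T\ind\{\sup|X|\le R\}\dd\PP^\circ\le\dd\PP^\star$ on each $\cF_s$, and hence on the $\si$-field they generate. Let $R\to\infty$. The equivalence of (i) and (ii) follows by comparing total masses.

\subsubsection*{The auxiliary chart}
Consider the decreasing subspaces
\[
\{\theta\in\RR^m:\theta'L(t)\tilde\si(t)=O(\tau^k)\},\qquad k\ge0 .
\]
They are eventually zero, by the lower bound on $\det M^\dagger$. Let the rows of $\Gamma$ be a basis adapted to them. Then row $i$ of $\Gamma L(t)\tilde\si(t)$ is $\tau^{k_i}(\gamma_i+O(\tau))$, and the functions $s\mapsto s^{k_i}\gamma_i$ are linearly independent.

Put $w_i=2k_i+1$. Then $\Gamma M^\dagger\Gamma'=\delta_\tau\Sigma(\tau)\delta_\tau$ with $\Sigma$ smooth. The matrix $\Sigma(0)$ is the Gram matrix of the above functions in $L^2[0,1]$, so it is positive definite. Let $\xi=\Gamma Z$, and let $z$ be the orthogonal projection of $x$ onto $F$. This is a chart over $F^+$ in which $\tilde\rho$ has the form \eqref{eq:g}. The quantity $Z'MZ$ is comparable to $|\delta_\tau^{-1}\xi|^2$. So by \eqref{eq:taylor}, condition (iii) says exactly that $\cG\in\cO_{-1}$ in this chart.

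\subsubsection*{(iii) implies (i)}
We first show that the auxiliary chart is compatible. For an integer $\lambda\ge2$ consider the statement
\begin{equation}\label{eq:lambda}
V_0\xi_i\in\cO_{w_i-\lambda},\qquad V_j\xi_i\in\cO_{w_i-\lfloor\lambda/2\rfloor}\qquad\text{for all }i,j .
\end{equation}
It holds for large $\lambda$. Suppose that it holds for some $\lambda>2$. Fix $z\in F^+$ and $\tau=1$, and define the triangular fields
\[
\Xi_0=\sum_i[V_0\xi_i]_{w_i-\lambda}\,\partial_{\xi_i},\qquad\Xi_j=\sum_i[V_j\xi_i]_{w_i-\lambda/2}\,\partial_{\xi_i},
\]
with $\Xi_j=0$ if $\lambda$ is odd. Let $f=\phi(\cdot\,;\Sigma(0))$. Derivatives in $\tau$ and $z$ do not contribute to the part of $\cA\tilde\rho/\tilde\rho$ of degree $-\lambda$. Hence
\[
0=[\cG]_{-\lambda}\,f=\Xi_0f+\tfrac12\sum_j\Xi_j^2f .
\]
Multiply by $f$ and integrate. The fields have zero divergence, so $\sum_j\int(\Xi_jf)^2\dd\xi=0$. Thus $\Xi_jf=0$, and then $\Xi_0f=0$. By Lemma \ref{lem:rec} all these fields vanish, so \eqref{eq:lambda} holds for $\lambda-1$. Descending to $\lambda=2$ gives compatibility.

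Now apply Proposition \ref{prop:suff} with $g=\tilde\rho$ and any compact $K\subset F^+$. By \eqref{eq:DPsi}, the density process of $\PP^\star_K$ relative to $\PP^\circ$ is
\begin{equation}\label{eq:ell}
\ell_t=\bar\rho\,\Psi_t\,(\rho_K/\tilde\rho)(t,X_t).
\end{equation}
So $\PP^\star_K$-almost surely $\Psi_t$ converges and $\dd\PP^\star_K/\dd\PP^\circ=\bar\rho\Psi_T$. Therefore $\dd\PP^\star_K\le\bar\rho\Psi_T\dd\PP^\circ$. Letting $K\uparrow F^+$ and using the opposite inequality gives (i). The last assertion of the theorem follows, because $\PP^\circ$ and $\PP^\star$ are then equivalent on $\{\Psi_T>0\}$.

\subsubsection*{(i) implies (iii)}
Let $K\subset F^+$ be a closed ball in $F$; if $m=d$, let $K=F$. All limits below refer to $\PP^\star_K$.

\emph{Step 1.} By (i), $\ell_t\to\bar\rho\Psi_T\in(0,\infty)$ almost surely. By \eqref{eq:ell} and the definition of $\Psi_T$, it follows that $\liminf_{t\uparrow T}(\tilde\rho/\rho_K)(t,X_t)=1$. On the other hand, for nonnegative $\chi\in C_c(\RR^d)$ with $\chi=1$ on $K$,
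\[
\limsup_{t\uparrow T}\EE^\star_K\big[\chi(X_t)(\tilde\rho/\rho_K)(t,X_t)\big]\le\rho_0^{-1}\int_Fq(T,y)\chi(y)\dd y .
\]
The right side can be made arbitrarily close to the total mass of $\PP^\star_K$. Hence $\tilde\rho/\rho_K\to1$ in probability. By \eqref{eq:ell}, $\log\Psi_t$ converges in probability to a finite limit.

\emph{Step 2.} Decompose $K$ into cells, and use their charts. If $\cG$ had exact degree $n\le-2$ on a cell, then Step 1 would give
\[
\int_{s_1}^{s_2}\cG^\eps_s\dd s=\eps^{-n-2}\big(\log\Psi_{T-\eps^2s_1}-\log\Psi_{T-\eps^2s_2}\big)\to0,
\]
contrary to Lemma \ref{lem:exact}. So $\cG\in\cO_{-1}$ on each cell. By Lemma \ref{lem:blow}, $\tau\cG(t,X_t)\to0$ in probability.

\emph{Step 3.} Return to the auxiliary chart, taken over the interior of $K$. Suppose that $\cG\in\cO_n\setminus\cO_{n+1}$ with $n\le-2$. Then $P(\zeta,z)=[\cG]_n(1,\zeta,z)$ is a non-zero polynomial in $\zeta$ for all $z$ in some open ball $O$ whose closure lies in the interior of $K$.

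Let $(\zeta_t,z_t)$ be the value of $(\delta_\tau^{-1}\xi,z)$ at $(t,X_t)$. Outside an event of measure $o(1)$, we have $\rho_K\le2\tilde\rho$ by Step 1, and $X_t$ lies in a fixed ball, on which $q$ is bounded. Therefore
\[
\PP^\star_K\big((\zeta_t,z_t)\in A\big)\le C\int_A\mathrm e^{-c|\zeta|^2}\dd\zeta\dd z+o(1)\qquad\text{for Borel }A\subset\RR^m\times O .
\]
Take for $A$ the set where $|\zeta|>R$ or $|P|\le1/R$. For large $R$ the first term is smaller than the positive number $\PP^\star(X_T\in O)$. So with probability bounded away from zero we have $z_t\in O$, $|\zeta_t|\le R$ and $|P(\zeta_t,z_t)|>1/R$. On that event \eqref{eq:taylor} gives $\tau|\cG(t,X_t)|\ge1/(2R)$ for small $\tau$, which contradicts Step 2.

Hence $\cG\in\cO_{-1}$ in the auxiliary chart over the interior of $K$. As $K$ was arbitrary, (iii) holds. \qed

\section{Discussion}\label{sec:disc}

\subsection{Regularity}
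The theorem of \cite{BMS} allows Lipschitz coefficients, whereas we assume smoothness and H\"ormander's condition. Smoothness is what makes a criterion in finitely many derivatives possible: by \eqref{eq:taylor}, a mismatch that tends to zero on the parabolic scale does so like a power of $T-t$. Theorem \ref{thm:exist} concerns guiding terms with a finite pole. It does not exclude guiding terms of other types at non-Gaussian points.

\subsection{Equivalence}
We have characterised $\PP^\star\ll\PP^\circ$, which is the property that importance sampling needs. We give no criterion on the coefficients for the reverse relation. When \eqref{eq:formula} holds, the two laws are equivalent exactly when $\Psi_T>0$ $\PP^\circ$-almost surely. Otherwise some proposals receive weight zero, and the weighted sample is still correct.

\appendix

\section{Time reversal of the bridge}\label{app:rev}

\begin{proof}[Proof of Lemma \ref{lem:rev}]
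We first show that for all $y\in F$, $t<T$ and nonnegative $f\in C_c(\RR^d)$,
\begin{equation}\label{eq:revdens}
\EE\big[f(\check X^{T,y}_t)J^{T,y}_t\big]=\int f(x)p(t,x;T,y)\dd x .
\end{equation}
By \eqref{eq:dual} this holds for almost every $y\in\RR^d$, but $F$ is a null set.

For $r>t$ put $h(r,y)=\int f(x)p(t,x;r,y)\dd x$ and
\[
h_n(r,y)=\EE\Big[f(\check X^{r,y}_t)J^{r,y}_t;\ \sup_{[t,r]}|\check X^{r,y}|<n\Big].
\]
Define $\bar h_n$ in the same way, with $\le n$ in place of $<n$. By continuity of the truncated flow, $h_n$ is lower and $\bar h_n$ is upper semicontinuous. Also $h_n\le\bar h_n\le h_{n+1}$.

By \eqref{eq:dual}, $h_n$ is a density of $X$ started from $f\dd x$ and killed on leaving $\{|x|<n\}$. So it solves the forward equation weakly in that ball, and $h_n\uparrow h$ almost everywhere. Near a point of $\{T\}\times F$ the forward equation is hypoelliptic, by H\"ormander's theorem. For large $n$, $h_n$ therefore has a smooth version $h^*_n$ there, and semicontinuity gives $h_n\le h^*_n\le\bar h_n$ at every point. By the closed graph theorem, solutions of a hypoelliptic equation that converge in $L^1_{\rm loc}$ converge locally uniformly. So $h^*_n\to h$ pointwise, and $h_n(T,y)\uparrow h(T,y)$. This proves \eqref{eq:revdens}, which then extends to all Borel $f\ge0$.

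Let $H$ depend only on $[s,t]$ with $t<T$. Use the flow property at time $t$, then \eqref{eq:revdens}, and then \eqref{eq:dual}. The right side of \eqref{eq:rev} becomes
\[
\int\rho_K(t,x)\,\EE\big[H(\check X^{t,x},W)J^{t,x}_sq(s,\check X^{t,x}_s)\big]\dd x=\EE\big[H(X,W)\rho_K(t,X_t)\big].
\]
So \eqref{eq:rev} holds on $[s,T)$ for the measure with densities $\rho_K(t,X_t)/\rho_0$. Under that measure $X$ and $W$ therefore have limits at $T$, and $X_T\in K$. The measures obtained from $K$ and from $F\setminus K$ add up to $\PP^\star$, so the first of them is $\PP^\star_K$.
\end{proof}

\section{Construction of the cells}\label{app:cells}

We use canonical coordinates of the second kind; compare \cite{Bel,LM}. Thickness takes the place of a constant rank assumption.

\begin{proof}[Proof of Lemma \ref{lem:cells}]
By Assumption \ref{ass:main}(b), each $y\in F$ admits brackets $Y_1,\dots,Y_m$ that satisfy (a) at $y$. Put $Y_0=-V_0$ and $w_0=2$. The map
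\[
(\tau,\xi,z)\mapsto\mathrm e^{\xi_mY_m}\circ\dots\circ\mathrm e^{\xi_1Y_1}\circ\mathrm e^{\tau Y_0}(T,z)
\]
is a diffeomorphism near $(0,0,y)$, and the resulting coordinates satisfy (b). There are countably many choices of brackets. So up to a null set, $F$ splits into countably many thick sets $E$, each lying in one such chart and satisfying (a). If the dimensions are constant, (a) persists in a neighbourhood of $y$. It remains to prove compatibility.

In this chart $k!\,\alpha!\,f_{k,\alpha}(z)=Y_0^kY_1^{\alpha_1}\cdots Y_m^{\alpha_m}f(T,z)$. Let $f\in\cO_n$ be smooth. We claim that
\[
U_1\cdots U_lf=0\quad\text{on }\{T\}\times E
\]
for all brackets with $|U_1|+\dots+|U_l|<n$. We use induction on $l$, the case $l=0$ being clear.

Fix $y\in E$. Exchanging two neighbouring factors produces a product of $l-1$ brackets of the same total weight. So by the induction hypothesis, the value at $(T,y)$ is symmetric in the $U_i$. By (a), $U_1(T,y)$ is a combination of the $Y_i(T,y)$ with $i\ge0$ and $w_i\le|U_1|$, plus a vector tangent to $F$. That vector annihilates $U_2\cdots U_lf$, which vanishes on the thick set $E$. We may therefore replace $U_1$ by fields $Y_i$ of no larger weight.

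By symmetry we can do the same with each factor in turn, and then order the factors. The result is a combination of Taylor coefficients of $f$ at $y$ of degree below $n$, which is zero. This proves the claim.

The claim shows that $Uf\in\cO_{n-|U|}$ for every bracket $U$. Taking $f=\xi_i\in\cO_{w_i}$ gives compatibility.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C.~Bayer and J.~Schoenmakers, Simulation of forward-reverse stochastic representations for conditional diffusions, \emph{Ann. Appl. Probab.} 24 (2014), 1994--2032.

\bibitem{Bel} A.~Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{BMS} J.~Bierkens, F.~van der Meulen and M.~Schauer, Simulation of elliptic and hypo-elliptic conditional diffusions, \emph{Adv. Appl. Probab.} 52 (2020), 173--212. Numbering refers to arXiv:1810.01761.

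\bibitem{CMS} M.~Corstanje, F.~van der Meulen and M.~Schauer, Conditioning continuous-time Markov processes by guiding, \emph{Stochastics} 95 (2023); arXiv:2111.11377.

\bibitem{DH} B.~Delyon and Y.~Hu, Simulation of conditioned diffusion and application to parameter estimation, \emph{Stochastic Process. Appl.} 116 (2006), 1660--1675.

\bibitem{Hab} K.~Habermann, Small-time fluctuations for sub-Riemannian diffusion loops, arXiv:1606.00422.

\bibitem{Hor} L.~H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{Hyv} A.~Hyv\"arinen, Estimation of non-normalized statistical models by score matching, \emph{J. Mach. Learn. Res.} 6 (2005), 695--709.

\bibitem{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LM} Y.~Loizides and E.~Meinrenken, Singular Lie filtrations and weightings, arXiv:2201.00442.

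\bibitem{LZ} T.~Lyons and W.~Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Mar} J.-L.~Marchand, Conditioning diffusions with respect to partial observations, arXiv:1105.1608.

\bibitem{vdM} F.~van der Meulen, Conditioning diffusions on a terminal bearing, arXiv:2610.13659.

\bibitem{PMV} T.~Pieper-Sethmacher, F.~van der Meulen and A.~van der Vaart, Simulation of infinite-dimensional diffusion bridges, arXiv:2503.13177.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976), 247--320.

\bibitem{SMZ} M.~Schauer, F.~van der Meulen and H.~van Zanten, Guided proposals for simulating multi-dimensional diffusion bridges, \emph{Bernoulli} 23 (2017), 2917--2950.

\bibitem{Shi} A.~N.~Shiryaev, \emph{Probability}, 2nd edition, Springer, 1996.

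\bibitem{Stam} A.~J.~Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959), 101--112.

\end{thebibliography}

\end{document}
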